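\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title[Push-forward formul{\ae} and the sign of Schur forms]{Push-forward formul{\ae} and the sign of Schur forms in rank two and in rank six}
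\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gysin formul{\ae} for flag bundles are known to hold pointwise for Chern forms. We study the sign of the forms they produce from a Griffiths semipositive vector bundle.
We prove Griffiths' conjecture on the weak positivity of Schur forms in rank two, in every degree and dimension. In arbitrary rank we prove it for all partitions with parts at most two, and for all partitions when the curvature is a sum of a Nakano and a dual Nakano semipositive tensor.

In the other direction, we disprove the conjecture in rank and dimension six; the smallest counterexample known so far had rank nine. We also show that the signed Segre forms are the only Schur forms which are always Hermitian positive.
\end{abstract}

\maketitle

\section*{Introduction}

Take a Hermitian holomorphic vector bundle $(E,h)$ of rank $r$ on a complex manifold $X$ of dimension $n$, and one of its flag bundles $\pi\colon\FF_\rho(E)\to X$.
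The subquotients $\mathcal E_1,\dots,\mathcal E_N$ of the tautological filtration carry metrics $H_1,\dots,H_N$ induced by $h$.
In cohomology, a polynomial $F$ in their Chern classes pushes forward to a universal polynomial $P_F$ in the Chern classes of $E$.
The main theorem of Fagioli \cite[Theorem~3.6]{Fag22}, which extends \cite{Gul12,DF22}, states that the same is true for differential forms:
\begin{equation}\label{eq:gysin}
\pi_*F\bigl(c_\bullet(\mathcal E_1,H_1),\dots,c_\bullet(\mathcal E_N,H_N)\bigr)=P_F\bigl(c_\bullet(E,h)\bigr).
\end{equation}

Formula~\eqref{eq:gysin} is exact. What it leaves open, and what we address here, is the sign of its two sides.
The application given in \cite[Theorem~4.5]{Fag22} concerns a Grassmann bundle $p\colon\GG\to X$ with universal quotient $Q$. If $(E,h)$ is Griffiths semipositive, then
\begin{equation}\label{eq:fagioli}
p_*\bigl[c_1(Q,h_Q)^{\alpha}\wedge c_2(Q,h_Q)^{\beta}\bigr]\quad\text{is weakly positive for }\beta\le 2 .
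\end{equation}
The bound on $\beta$ is there because the sign of $c_2^\beta$ was unknown for $\beta\ge3$.

This is part of an old problem.
For a partition $\sigma=(\sigma_1\ge\sigma_2\ge\cdots)$ of $k$ with $\sigma_1\le r$, write $S_\sigma=\det(c_{\sigma_i+j-i})$ for the Schur polynomial and $S_\sigma(E,h)$ for the corresponding $(k,k)$-form.
Thus $S_{(k)}=c_k$, while $S_{(1,\dots,1)}$ gives the signed Segre form.
These polynomials span the cone of numerically positive polynomials for ample bundles \cite{FL83}.

\begin{conjecture}[\cite{Gri69}, in the form considered in \cite{Fag22}]
The Schur forms of a Griffiths semipositive Hermitian holomorphic vector bundle are weakly positive.
\end{conjecture}

The conjecture is known for $c_2$ \cite{Gri69,Fag20}, for the signed Segre forms \cite{Gul12}, and for $c_1c_2-c_3$ in rank three \cite{Fag20}; further positive combinations are obtained in \cite{DF22,Fag22}.
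Wan \cite{Wan26} proved it for $c_3$, and hence for $r=n=3$.
It remained open in rank two. There the Schur polynomials are the products $c_2^b\,S_{(1,\dots,1)}$, and the theorem of B{\l}ocki and Pli\'s \cite{BP13} on squares of $(2,2)$-forms reaches only $b\le2$.
Under stronger hypotheses, all Schur forms are positive for Nakano and for dual Nakano semipositive bundles \cite{Li21,Fin22}, and weakly positive for the strongly decomposably positive bundles of \cite{Wan24}.
On the other hand, Du \cite{Du26} recently disproved the conjecture in every rank $r\ge9$, and raised the question of the smallest rank in which the top Chern form can be negative.

We make progress from both sides. Our first result settles the rank two case.

\begin{introtheorem}\label{thm:two}
Let $(E,h)$ be Griffiths semipositive (resp.\ positive), of any rank. If $\sigma_1\le2$, then $S_\sigma(E,h)$ is weakly positive (resp.\ strictly weakly positive).
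In particular, Griffiths' conjecture holds for bundles of rank two, in every degree and dimension.
\end{introtheorem}

Following Finski \cite{Fin22}, we call $(E,h)$ \emph{decomposably semipositive} if at each point its curvature is the sum of a Nakano semipositive and a dual Nakano semipositive tensor.
The next result removes the additional splitting hypotheses of \cite{Wan24} from the weak positivity statement.

\begin{introtheorem}\label{thm:dec}
Every wedge product of Schur forms of decomposably semipositive vector bundles on $X$ is weakly positive.
In particular, Griffiths' conjecture holds for such bundles in every rank.
\end{introtheorem}

Next, we lower the rank of Du's counterexample from nine to six.

\begin{introtheorem}\label{thm:six}
Suppose that $E$ admits a Griffiths positive metric and that $6\le k\le\min(r,n)$.
Then $E$ admits a Griffiths positive metric $h$ such that $c_k(E,h)$ is not weakly positive.
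In particular, $\mathcal O_{\PP^6}(1)^{\oplus6}$ has a Griffiths positive metric whose top Chern form is negative on a non-empty open set.
\end{introtheorem}

Griffiths originally asked for a stronger property, now called Hermitian positivity (see \cite{Fag20,Du26}).
For this property we can treat every Schur form. The answer shows that the word ``weakly'' cannot be removed from Theorems~\ref{thm:two} and~\ref{thm:dec}.

\begin{introtheorem}\label{thm:herm}
Let $P\ne0$ be a real polynomial in $c_1,\dots,c_r$, weighted homogeneous of degree $k$, in which the monomial $c_1^k$ does not occur.
If $n\ge rk$ and $E$ admits a Griffiths positive metric, then it admits one for which $P(c_\bullet(E,h))$ is not Hermitian positive.
Consequently, $S_\sigma$ is Hermitian positive for all Griffiths positive bundles of rank $r\ge\sigma_1$ if and only if $\sigma=(1,\dots,1)$.
\end{introtheorem}

The key tool for the positive results is a form of~\eqref{eq:gysin} in which no vertical curvature appears: each push-forward is a combination of averages of products of principal minors of the curvature of $E$ (Theorem~\ref{thm:minors}).
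For Theorem~\ref{thm:two} we normalize a $2\times2$ minor by operator scaling, as in \cite{Gur04,Wan26}. Its powers are then controlled by Darroch's theorem \cite{Dar64} on the mode of a sum of Bernoulli variables. That theorem is mentioned in \cite{Du26} as a source of intuition.
For Theorem~\ref{thm:dec} we write a minor as the expectation of the determinant of a quaternionic matrix. The same mechanism removes the sign problem in some fermionic models \cite{WZ05}.
For Theorem~\ref{thm:six} we use, as Du does, the Breuer--Hall map \cite{Bre06,Hal06} and the fact that the relevant differential operator is a square. The new ingredient is a second truncated map added to it, which makes Du's auxiliary block of size three unnecessary.

As an application (Theorem~\ref{thm:push}), the bound on $\beta$ in~\eqref{eq:fagioli} disappears when $Q$ has rank at most two, and in every rank when $E$ is decomposably semipositive. In these cases any non-negative combination of Schur forms of $Q$ may be pushed forward. For Griffiths positive bundles this last assertion is false once $Q$ has rank at least six.

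We do not determine the exact threshold. Griffiths' conjecture is now known to be true in rank at most two and in degree at most three, and false in every rank and every degree from six on.
Ranks three, four and five remain open, as do degrees four and five. In degree four the only undecided Schur form is $c_4$.

\subsubsection*{Notation}
We write $M_r$ for the space of complex $r\times r$ matrices, $E_{\alpha\beta}$ for the matrix units, and $Y^*$ for the conjugate transpose of $Y$.
The upper left $j\times j$ minor of $Y$ is $\Delta_j(Y)$.
Haar measures have total mass one. Forms of even degree commute, and we often omit the wedge between them.

\section{Curvature matrices}\label{sec:matrices}

\subsection{Positivity notions}
Let $V$ be a complex vector space with coordinates $z_1,\dots,z_n$, and put $\vol=\prod_j(i\,dz_j\wedge d\bar z_j)$.
A real $(k,k)$-form on $V$ is \emph{weakly positive} if its restriction to each complex subspace of dimension $k$ is a non-negative volume form. It is \emph{strictly weakly positive} if moreover no such restriction vanishes.
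The form $\sum u_{IJ}\,i^{k^2}dz_I\wedge d\bar z_J$ is \emph{Hermitian positive} if the matrix $(u_{IJ})$ is positive semidefinite; this implies weak positivity.

We use the following standard facts \cite[Chapter~III, \S1]{Dem12}.
Weak positivity and Hermitian positivity define closed convex cones.
Weak positivity is preserved by multiplication by a semipositive $(1,1)$-form, and by integration along the fibers of a proper holomorphic submersion.
Strict weak positivity is preserved by multiplication by a positive definite $(1,1)$-form.

A \emph{curvature matrix} on $V$ is an $r\times r$ matrix $\Omega$ of $(1,1)$-forms with $\overline{\Omega_{\alpha\beta}}=\Omega_{\beta\alpha}$.
The example to keep in mind is $\frac{i}{2\pi}\Theta(E,h)_x$ in a unitary frame of $E_x$.
It determines, and is determined by, the linear map $\Phi\colon M_r\to M_n$ given by
\begin{equation}\label{eq:Phi}
\Omega\cdot Y:=\sum_{\alpha,\beta}\Omega_{\alpha\beta}Y_{\alpha\beta}=\sum_{j,l}\Phi(Y)_{jl}\;i\,dz_j\wedge d\bar z_l .
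\end{equation}
The matrix $\Omega$ is Griffiths semipositive exactly when $\Phi$ is a \emph{positive map}, that is, $\Phi(Y)\ge0$ for all $Y\ge0$.
It is Griffiths positive exactly when $\Phi(Y)>0$ for all non-zero $Y\ge0$.
If $\Omega$ is Griffiths semipositive and $\omega$ is a positive definite $(1,1)$-form, then $\Omega+\varepsilon\omega I$ is Griffiths positive for every $\varepsilon>0$.

\begin{definition}\label{def:dec}
A curvature matrix is \emph{decomposable} if there are finitely many $(1,0)$-forms $a_{p\alpha}$ and $b_{q\alpha}$ such that
\[
\Omega_{\alpha\beta}=i\sum_p a_{p\alpha}\wedge\overline{a_{p\beta}}+i\sum_q b_{q\beta}\wedge\overline{b_{q\alpha}} .
\]
\end{definition}

The two sums are the general dual Nakano semipositive tensor and the general Nakano semipositive tensor. So $(E,h)$ is decomposably semipositive if and only if its curvature matrix is decomposable at every point.
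Griffiths semipositivity and decomposability are both preserved by sums, direct sums, linear pull-backs, passage to principal submatrices, and the substitutions $\Omega\mapsto g\Omega g^*$.

\subsection{Characteristic forms as differential operators}
For homogeneous polynomials $f,g$ of the same degree, put $\langle f,g\rangle=f(\partial)g$.
Distinct monomials are orthogonal for this bilinear pairing, and $\langle x^m,x^m\rangle=\prod_jm_j!$.
In particular, the pairing is multiplicative over disjoint sets of variables.
The following lemma is a version of the formul{\ae} used in \cite{Fin22,Du26}.

\begin{lemma}\label{lem:apolar}
Let $\dim V=k$, and let $P$ be a homogeneous polynomial of degree $k$ on $M_r$. Then $P(\Omega)=\langle P,\det\Phi\rangle\vol$.
\end{lemma}

\begin{proof}
The entries of $\Omega$ commute, so $P(\partial_Y)(\Omega\cdot Y)^k=k!\,P(\Omega)$.
By~\eqref{eq:Phi}, $(\Omega\cdot Y)^k=k!\det\Phi(Y)\vol$.
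\end{proof}

\subsection{Prescribing the curvature at a point}
The next lemma turns pointwise examples into global ones. The logarithmic cut-off is taken from \cite[Section~3]{Du26}, where it is applied on projective space.

\begin{lemma}\label{lem:glue}
Let $(E,h_0)$ be Griffiths positive, let $x\in X$, and let $\Omega_1$ be a Griffiths positive $r\times r$ curvature matrix on $T_{X,x}$.
Then $E$ has a Griffiths positive metric whose curvature matrix at $x$, in some unitary frame, is $\Omega_1$.
\end{lemma}

\begin{proof}
In coordinates centered at $x$ and in a normal frame, $h_0$ has matrix $H_0=I-q_0(z)+O(|z|^3)$. Here $q_0$ is a Hermitian matrix of sesquilinear forms, and $\Omega_0:=\frac{i}{2\pi}\partial\bar\partial q_0$ is the curvature matrix at $x$.
Define $q_1$ in the same way from $\Omega_1$.

Choose a smooth function $\psi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$ set $\chi=\psi(\log|z|/\log\delta)$.
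Then $\chi=1$ for $|z|\le\delta^2$ and $\chi=0$ for $|z|\ge\delta$, and
$|z|\,|D\chi|+|z|^2|D^2\chi|=O(1/|\log\delta|)$.
Put $H=H_0+\chi\,(q_0-q_1)$.
On $|z|\le\delta$ we have $H=I+O(\delta^2)$ and $dH=O(\delta)$. Hence, uniformly as $\delta\to0$,
\[
\tfrac{i}{2\pi}\bar\partial(H^{-1}\partial H)=(1-\chi)\Omega_0+\chi\Omega_1+o(1).
\]
The segment $[\Omega_0,\Omega_1]$ is a compact set of Griffiths positive matrices, so $H$ is Griffiths positive for small $\delta$.
It agrees with $h_0$ for $|z|\ge\delta$, and its curvature matrix at $x$ is $\Omega_1$.
\end{proof}

\section{Pointwise Gysin formul{\ae} through principal minors}\label{sec:minors}

We regard $S_\sigma$ as a polynomial on $M_r$, by substituting for $c_j$ the sum of the principal $j\times j$ minors.
It is then the character of the irreducible polynomial representation $\varrho_\sigma$ of $GL_r(\C)$ whose Young diagram has \emph{columns} of lengths $\sigma_1,\sigma_2,\dots$. Let $d_\sigma$ be the dimension of $\varrho_\sigma$.
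For scalar matrices, the first identity below is the classical integral formula for spherical polynomials \cite[Chapter~XI]{FK94}.

\begin{theorem}\label{thm:minors}
For every $r\times r$ curvature matrix $\Omega$ we have
\begin{equation}\label{eq:minors}
S_\sigma(\Omega)=d_\sigma\int_{U(r)}\prod_j\Delta_{\sigma_j}(u\Omega u^*)\,du .
\end{equation}
Consequently, if $P_F=\sum_\sigma a_\sigma S_\sigma$ and $\Omega$ is the curvature matrix of $(E,h)$ at $x$, then the left hand side of~\eqref{eq:gysin} at $x$ equals
\[
\sum_\sigma a_\sigma d_\sigma\int_{U(r)}\prod_j\Delta_{\sigma_j}(u\Omega u^*)\,du .
\]
\end{theorem}

\begin{proof}
The representation $\varrho_\sigma$ is generated inside $\bigotimes_j\Lambda^{\sigma_j}\C^r$ by the unit vector $v=\bigotimes_j(e_1\wedge\dots\wedge e_{\sigma_j})$.
For $Y\in GL_r(\C)$ we have $v^*\varrho_\sigma(Y)v=\prod_j\Delta_{\sigma_j}(Y)$.
By Schur's lemma,
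\[
\int_{U(r)}\varrho_\sigma(uYu^*)\,du=\frac{S_\sigma(Y)}{d_\sigma}\,\mathrm{Id}.
\]
Evaluating on $v$ gives~\eqref{eq:minors} with $Y$ in place of $\Omega$. This is a polynomial identity in the entries of $Y$, so it also holds for the commuting entries of $\Omega$.
The second assertion follows from~\eqref{eq:gysin}.
\end{proof}

The integrand in~\eqref{eq:minors} involves only a $\sigma_1\times\sigma_1$ block of $u\Omega u^*$. This is why Theorem~\ref{thm:two} has no hypothesis on the rank.

\section{Positivity of Schur forms}\label{sec:positive}

\subsection{Partitions with parts at most two}
We need the case of an integer mean in Darroch's theorem \cite{Dar64}. We include a proof, by the extremal argument of Hoeffding \cite{Hoe56}.

\begin{lemma}\label{lem:darroch}
Let $p_1,\dots,p_N\in[0,1]$ have integer sum $b$, and write $\prod_j(p_jx+1-p_j)=\sum_m a_mx^m$. Then $a_b>a_{b+1}$.
\end{lemma}

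\begin{proof}
Minimize $a_b-a_{b+1}$ on the compact set $\{p\in[0,1]^N:\sum p_j=b\}$. Among the minimum points, choose one with as many coordinates as possible in $\{0,1\}$.

Suppose that $p_i\ne p_j$ both lie in $(0,1)$. When $p_i+p_j$ and the other coordinates are kept fixed, $a_b-a_{b+1}$ is an affine function of $p_ip_j$.
This product can be both increased and decreased, so the affine function is constant.
We may then move $p_i$ and $p_j$ until one of them reaches $\{0,1\}$, which contradicts our choice.

So the $\ell$ coordinates lying in $(0,1)$ are all equal. If $\ell=0$, then $a_b=1$ and $a_{b+1}=0$.
Otherwise their common value is $p=m/\ell$ for an integer $0<m<\ell$. Then $a_b>0$ and
\[
\frac{a_{b+1}}{a_b}=\frac{\ell-m}{m+1}\cdot\frac{p}{1-p}=\frac{m}{m+1}<1 .
\]
In both cases the minimum is positive.
\end{proof}

\begin{proposition}\label{prop:powers}
Let $\Omega$ be a Griffiths semipositive (resp.\ positive) $2\times2$ curvature matrix.
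Then $(\det\Omega)^b$ is weakly positive (resp.\ strictly weakly positive) for every $b\ge1$.
\end{proposition}

\begin{proof}
After restricting to a subspace we may assume $\dim V=2b$. By continuity we may assume that $\Omega$ is Griffiths positive.
Put $f=\det\Phi$, a homogeneous polynomial of degree $2b$ on $M_2$. By Lemma~\ref{lem:apolar} we must show that $\langle\det^b,f\rangle>0$.

We first normalize $\Phi$.
There is $\varepsilon>0$ such that $\Phi(Y)\ge\varepsilon(\tr Y)I$ for all $Y\ge0$. Hence $f$ attains a minimum on the set $\{Y>0,\ \det Y=1\}$.
Replacing $\Omega$ by $g\Omega g^*$ with $g\in SL_2(\C)$ does not change $\det\Omega$, and it replaces $\Phi(Y)$ by $\Phi(g^{T}Y\bar g)$.
So we may assume that the minimum is attained at $I$.
After a linear change of coordinates in $V$, we may also assume $\Phi(I)=I$.
Differentiating $f(e^{tH})$ at $t=0$, we find $\tr\Phi(H)=0$ for every traceless Hermitian matrix $H$.

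Let $\Pi\in M_2$ be any orthogonal projection of rank one.
The matrices $\Phi(\Pi)$ and $\Phi(I-\Pi)$ are positive semidefinite, have sum $I$, and have the same trace.
Thus the eigenvalues $p_1,\dots,p_{2b}$ of $\Phi(\Pi)$ lie in $[0,1]$ and have sum $b$. Moreover,
\[
f\bigl(x\Pi+y(I-\Pi)\bigr)=\prod_{j=1}^{2b}\bigl(p_jx+(1-p_j)y\bigr)=:\sum_m a_m(\Pi)\,x^my^{2b-m}.
\]
By Lemma~\ref{lem:darroch}, $a_b(\Pi)>a_{b+1}(\Pi)$ for every $\Pi$.

Now put $\hat f(Y)=\int_{SU(2)}f(uYu^*)\,du$.
This polynomial is invariant under conjugation, so $\hat f=\sum_{j=0}^bn_j\chi_j$, where $\chi_j$ is the character of $\det^{b-j}\otimes\operatorname{Sym}^{2j}\C^2$.
Since $\chi_j(\diag(x,y))=\sum_{|m|\le j}x^{b+m}y^{b-m}$, comparing the coefficients of $x^by^b$ and of $x^{b+1}y^{b-1}$ gives
\[
n_0=\int_{SU(2)}\bigl(a_b(uE_{11}u^*)-a_{b+1}(uE_{11}u^*)\bigr)\,du>0 .
\]

The functional $\langle\det^b,\cdot\rangle$ is invariant under the substitutions $Y\mapsto uYu'$ with $u,u'\in SU(2)$. It therefore takes the same value on $f$ and on $\hat f$.
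It also vanishes on $\chi_j$ for $j\ge1$, because $\int_{SU(2)}\chi_j(uY)\,du=0$.
Since $\chi_0=\det^b$, we conclude that $\langle\det^b,f\rangle=n_0\langle\det^b,\det^b\rangle>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\sigma$ have $b$ parts equal to $2$ and $a$ parts equal to $1$.
The integrand in~\eqref{eq:minors} is $\Delta_2(u\Omega u^*)^b\,\Delta_1(u\Omega u^*)^a$.
The first factor is weakly positive by Proposition~\ref{prop:powers}, and $\Delta_1(u\Omega u^*)$ is a semipositive $(1,1)$-form.
So the integrand is weakly positive for every $u$, and strictly so if $\Omega$ is Griffiths positive.
\end{proof}

Wan's theorem \cite[Theorems~0.3 and~0.5]{Wan26} states that the determinant of a Griffiths positive $3\times3$ curvature matrix is weakly positive. By continuity the same holds in the semipositive case. Inserting this in~\eqref{eq:minors} gives the following.

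\begin{corollary}\label{cor:low}
If $(E,h)$ is Griffiths semipositive, then $S_{(3,1,\dots,1)}(E,h)$ is weakly positive.
Hence, in any rank, every Schur form of degree at most four other than $c_4(E,h)$ is weakly positive.
\end{corollary}

\subsection{Decomposable curvature}

\begin{proposition}\label{prop:dec}
The determinant of a decomposable curvature matrix is weakly positive.
\end{proposition}

\begin{proof}
Let $\Omega$ be an $r\times r$ matrix as in Definition~\ref{def:dec}. We may assume $\dim V=r$.
Take independent standard complex Gaussian variables $t_p$ and $s_q$, and define random $1$-forms
\[
a_\alpha=\sum_pt_pa_{p\alpha},\qquad b_\alpha=\sum_qs_qb_{q\alpha},\qquad
\eta_\alpha=a_\alpha+\overline{b_\alpha},\qquad \zeta_\alpha=\overline{a_\alpha}-b_\alpha .
\]
Writing $\EE$ for the expectation, we have
\[
\EE[\eta_\alpha\otimes\eta_\beta]=\EE[\zeta_\alpha\otimes\zeta_\beta]=0,\qquad
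i\,\EE[\eta_\alpha\wedge\zeta_\beta]=i\,\EE\bigl[a_\alpha\wedge\overline{a_\beta}+b_\beta\wedge\overline{b_\alpha}\bigr]=\Omega_{\alpha\beta}.
\]
Apply Wick's formula to the coefficients of these forms. Only the pairings which match each $\eta_\alpha$ with some $\zeta_{\gamma(\alpha)}$ contribute, where $\gamma$ is a permutation. Reordering the $1$-forms $\zeta_\beta$ produces the sign of $\gamma$. Hence
\[
\EE\Bigl[\prod_{\alpha=1}^r(i\,\eta_\alpha\wedge\zeta_\alpha)\Bigr]=\sum_\gamma\sgn(\gamma)\prod_{\alpha=1}^r\Omega_{\alpha\gamma(\alpha)}=\det\Omega .
\]

Write $a_\alpha=\sum_jA_{\alpha j}dz_j$ and $b_\alpha=\sum_jB_{\alpha j}dz_j$. Then
\[
\prod_{\alpha=1}^r(i\,\eta_\alpha\wedge\zeta_\alpha)=\det\begin{pmatrix}A&\bar B\\-B&\bar A\end{pmatrix}\vol .
\]
This matrix commutes with the antilinear map $(v,w)\mapsto(\bar w,-\bar v)$, whose square is $-1$.
So its non-real eigenvalues come in conjugate pairs, and its real eigenvalues have even algebraic multiplicity.
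Its determinant is therefore non-negative for all values of $t_p$ and $s_q$, and so is its expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Apply~\eqref{eq:minors} to each factor.
The product becomes a positive multiple of an average of products of determinants of decomposable matrices.
Each such product is the determinant of the direct sum of these matrices, which is again decomposable. We conclude by Proposition~\ref{prop:dec}.
\end{proof}

\section{Counterexamples}\label{sec:negative}

\subsection{A negative Chern form in rank six}
For $y\in M_2$, let $\tilde y=(\tr y)I-y$ be the adjugate matrix. Thus $y\tilde y=(\det y)I$, and $y\mapsto\tilde y$ reverses products.
Also $\tilde y=\epsilon y^T\epsilon^{-1}$, where $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Divide $Y\in M_6$ into $2\times2$ blocks $Y_{jl}$, and put $J=\diag(\epsilon,\epsilon,\epsilon)$. Then
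\begin{equation}\label{eq:S}
S:=Y+JY^TJ^{-1}=\begin{pmatrix}aI&x&y\\ \tilde x&bI&w\\ \tilde y&\tilde w&cI\end{pmatrix},
\end{equation}
where $a,b,c$ are the traces of $Y_{11},Y_{22},Y_{33}$, and
\[
x=Y_{12}+\tilde Y_{21},\qquad y=Y_{13}+\tilde Y_{31},\qquad w=Y_{23}+\tilde Y_{32}.
\]
Let $p,q$ be the first columns of $y,w$, and let $p',q'$ be the first rows of $\tilde y,\tilde w$.
Up to sign, the eight entries of $p,p',q,q'$ are the eight entries of $y$ and $w$.
Put $\tau=a+b$ and $t=a+b+c=\tr Y$.
We define a linear map $\Phi\colon M_6\to M_6$, with blocks of sizes $2,2,1,1$, by
\begin{equation}\label{eq:map}
\Phi(Y)=\begin{pmatrix}
tI&-2x&-p&p\\
-2\tilde x&tI&-q&-q\\
-p'&-q'&\tau&0\\
p'&-q'&0&c
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:positive}
The map $\Phi$ is positive.
\end{lemma}

\begin{proof}
It suffices to take $Y=vv^*$. Then $S=vv^*+(J\bar v)(J\bar v)^*$, and $J\bar v$ is orthogonal to $v$ and has the same length.
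Hence $0\le S\le tI$. (The map $Y\mapsto tI-S$ is the Breuer--Hall map.)
Now
\[
\Phi(Y)=\begin{pmatrix}
(b+c)I&-x&-p&0\\
-\tilde x&(a+c)I&-q&0\\
-p'&-q'&\tau&0\\
0&0&0&0
\end{pmatrix}
+\begin{pmatrix}
aI&-x&0&p\\
-\tilde x&bI&0&-q\\
0&0&0&0\\
p'&-q'&0&c
\end{pmatrix}.
\]
Apart from a zero row and column, the first summand is the upper left $5\times5$ block of $tI-S$.
In the same sense, the second is the upper left $5\times5$ block of $GSG$, where $G=\diag(I,-I,I)$.
Both are positive semidefinite.
\end{proof}

\begin{proposition}\label{prop:value}
The map~\eqref{eq:map} satisfies $\det(\partial_Y)\det\Phi(Y)=-128$.
\end{proposition}

\begin{proof}
We work with polynomials in fifteen variables: $a,b,c$ and the entries of $x,p,p',q,q'$. Set
\begin{gather*}
D=\det x,\qquad P=\det y=p'p,\qquad Q=\det w=q'q,\\
U=p'xq,\qquad U'=q'\tilde xp,\qquad T=U+U'=\tr(\tilde yxw).
\end{gather*}

\emph{The operator.}
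The Schur complement of $cI$ in~\eqref{eq:S} has scalar diagonal blocks $a-P/c$ and $b-Q/c$. Its off-diagonal blocks are $x-y\tilde w/c$ and its adjugate.
Since $\det(x-y\tilde w/c)=D-T/c+PQ/c^2$, we obtain $\det S=N^2$ with
\[
N=c(ab-D)-(aQ+bP)+T .
\]
By the chain rule, on functions of $S$ the matrix $\partial_Y=(\partial/\partial Y_{\alpha\beta})$ acts as the matrix~\eqref{eq:S} with each variable replaced by the corresponding partial derivative.
So the number to be computed is $\langle N^2,f\rangle$, where $f=\det\Phi$ and the pairing is taken in the fifteen variables.

\emph{The determinant.}
Put $\nu=t^2-4D$. The upper left $4\times4$ block of~\eqref{eq:map} has determinant $\nu^2$ and inverse
$\nu^{-1}\left(\begin{smallmatrix}tI&2x\\2\tilde x&tI\end{smallmatrix}\right)$.
Taking its Schur complement, we get
\begin{align*}
f&=\det\begin{pmatrix}
\tau\nu-t(P+Q)-2T& t(P-Q)-2(U-U')\\
t(P-Q)+2(U-U')& c\nu-t(P+Q)+2T
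\end{pmatrix}\\
&=\tau c\nu^2-t^2\nu(P+Q)+2(\tau-c)\nu T+4t^2PQ-16UU'.
\end{align*}

\emph{The pairing.}
We have
\begin{align*}
N^2={}&c^2(ab-D)^2-2c(ab-D)(aQ+bP)+2c(ab-D)T\\
&+(aQ+bP)^2+T^2-2(aQ+bP)T .
\end{align*}
Two polynomials are orthogonal unless they have terms of the same degree in each of $c$, $x$, $y$ and $w$.
The last summand of $N^2$ has bidegrees $(3,1)$ and $(1,3)$ in $(y,w)$, which do not occur in $f$, so it does not contribute.
For the others we use
\[
\langle D,D\rangle=\langle P,P\rangle=\langle Q,Q\rangle=2,\quad
\langle T,T\rangle=8,\quad\langle DT,DT\rangle=24,\quad\langle UU',UU'\rangle=20 .
\]
Indeed, $T$ is a signed sum of eight terms. Each is an entry of $x$ times a squarefree monomial in $p,p',q,q'$, and these eight monomials are distinct. Moreover $\langle Dx_{jl},Dx_{jl}\rangle=3$.
Likewise $UU'$ is a signed sum of sixteen distinct monomials, four of which contain the square of an entry of $x$, while the other twelve are squarefree.

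Substituting $t=\tau+c$ and $\nu=\tau^2-4D+2\tau c+c^2$ in $f$, we extract the part of $f$ that pairs with each of the first five summands of $N^2$. The five contributions are
\begin{align*}
\bigl\langle c^2(ab-D)^2,\ 4c^2(\tau^4-4\tau^2D)\bigr\rangle&=8\,(24+32)=448,\\
\bigl\langle -2c(ab-D)(aQ+bP),\ -c(4\tau^3-8\tau D)(P+Q)\bigr\rangle&=4\,(48+32)=320,\\
\bigl\langle 2c(ab-D)T,\ 2c(\tau^2+4D)T\bigr\rangle&=4\,(2\cdot8-4\cdot24)=-320,\\
\bigl\langle (aQ+bP)^2,\ 4\tau^2PQ\bigr\rangle&=\langle 2abPQ,\,8abPQ\rangle=64,\\
\bigl\langle T^2,\ -16UU'\bigr\rangle&=-32\,\langle UU',UU'\rangle=-640 .
\end{align*}
In the last line, $U^2$ and $U'^2$ are orthogonal to $UU'$ because their degrees in $p$ differ from that of $UU'$.
The sum of the five numbers is $-128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $\Omega_\Phi$ be the $6\times6$ curvature matrix in $z_1,\dots,z_6$ associated with the map~\eqref{eq:map} by~\eqref{eq:Phi}.
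On $\C^n$ consider the $r\times r$ matrix
\[
\Omega=\Omega_\Phi\oplus\diag\bigl(i\,dz_7\wedge d\bar z_7,\dots,i\,dz_k\wedge d\bar z_k\bigr)\oplus0 .
\]
It is Griffiths semipositive by Lemma~\ref{lem:positive}.
By Lemma~\ref{lem:apolar} and Proposition~\ref{prop:value}, we have $c_k(\Omega)=-128\prod_{j\le k}(i\,dz_j\wedge d\bar z_j)$.
For small $\varepsilon>0$, the matrix $\Omega+\varepsilon\omega I$ is Griffiths positive and its $k$-th Chern form is still negative on $\C^k$.
Lemma~\ref{lem:glue} realizes this matrix as the curvature at a point of a Griffiths positive metric on $E$.
\end{proof}

\subsection{Hermitian positivity}
The argument below is an instance of the partial transposition test for entanglement \cite{Per96}.

\begin{proof}[Proof of Theorem~\ref{thm:herm}]
Regard $P$ as a non-zero homogeneous polynomial of degree $k$ on $M_r$. Let $B$ be the symmetric $k$-linear form with $B(Y,\dots,Y)=P(Y)$.
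The forms $c_2,\dots,c_r$ vanish on matrices of rank one, so the hypothesis says that $P(ee^*)=0$ for all $e\in\C^r$.

Label $rk$ of the coordinates as $z_{j\alpha}$, with $1\le j\le k$ and $1\le\alpha\le r$, and put
\[
\theta_j=(i\,dz_{j\alpha}\wedge d\bar z_{j\beta})_{\alpha,\beta},\qquad
\Omega=\theta_1+\dots+\theta_{k-1}+\theta_k^T .
\]
The matrix $\Omega$ is decomposable. We claim that $P(\Omega)$ is not Hermitian positive.

Suppose that it is. The part of $P(\Omega)$ which has bidegree $(1,1)$ in each group of variables is $k!\,B(\theta_1,\dots,\theta_{k-1},\theta_k^T)$.
Its coefficients form a principal submatrix of the matrix of $P(\Omega)$. So there is a positive semidefinite Hermitian form $H$ on $(\C^r)^{\otimes k}$ with
\[
H(v_1\otimes\dots\otimes v_k)=B\bigl(v_1v_1^*,\dots,v_{k-1}v_{k-1}^*,\bar v_k\bar v_k^*\bigr).
\]
The vectors on which $H$ vanishes form a linear subspace $K$.

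Let $(A_m)$ be the statement that $B$ vanishes whenever $m$ of its arguments are equal to the same matrix $ee^*$. We know that $(A_k)$ holds.
Assume $(A_m)$ with $m\ge1$. Then, for all $e,v_m,\dots,v_{k-1}$,
\[
e^{\otimes(m-1)}\otimes v_m\otimes\dots\otimes v_{k-1}\otimes\bar e\in K .
\]
A polynomial in $(e,e')$ which vanishes for $e'=\bar e$ vanishes identically. So we may replace $\bar e$ by an arbitrary vector.
As the matrices $vv^*$ span $M_r$, this gives $(A_{m-1})$.
By descending induction $(A_0)$ holds, that is, $P=0$. This contradiction proves the claim.

The claim remains true for $\Omega+\varepsilon\omega I$ with small $\varepsilon>0$, and Lemma~\ref{lem:glue} gives the required metric.

Finally, if $\sigma_1\ge2$, then $S_\sigma$ vanishes on matrices of rank one by~\eqref{eq:minors}, so it does not contain $c_1^k$.
If $\sigma=(1,\dots,1)$, then~\eqref{eq:minors} writes $S_\sigma(E,h)$ as an average of powers of semipositive $(1,1)$-forms. It is therefore Hermitian positive, as is already known from \cite{DF22}.
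\end{proof}

\begin{remark}
In particular, Hermitian positivity fails for $c_2$ of a rank two bundle on a fourfold.
The matrix $\Omega$ above is decomposable, so the conclusion of Theorem~\ref{thm:dec} cannot be strengthened to Hermitian positivity either.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{The sign of push-forwards}
Let $p\colon\GG\to X$ be the Grassmann bundle of quotients of $E$ of rank $q<r$, and let $(Q,h_Q)$ be its universal quotient with the induced metric.
For $\sigma_1\le q$, the Gysin formula of \cite{JLP81} reads $p_*[c_q(Q)^{r-q}S_\sigma(Q)]=S_\sigma(E)$ in cohomology. By~\eqref{eq:gysin} it holds for forms:
\begin{equation}\label{eq:JLP}
p_*\bigl[c_q(Q,h_Q)^{r-q}\wedge S_\sigma(Q,h_Q)\bigr]=S_\sigma(E,h).
\end{equation}
Call a homogeneous polynomial \emph{Schur positive} if it is a non-negative combination of Schur polynomials.
By Pieri's rule, every monomial in $c_1,\dots,c_q$ is Schur positive.

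\begin{theorem}\label{thm:push}
Let $(E,h)$ be Griffiths semipositive.
\begin{enumerate}[\rm(i)]
\item If $q\le2$, then $p_*P(c_\bullet(Q,h_Q))$ is weakly positive for every Schur positive $P$. In particular, \eqref{eq:fagioli} then holds for all $\beta$.
\item If $(E,h)$ is decomposably semipositive, the same is true for every $q$. More generally, on any flag bundle, every product of Schur forms of the quotients of $\pi^*E$ by tautological subbundles has a weakly positive push-forward.
\item If $q\ge6$, $n\ge6$ and $E$ admits a Griffiths positive metric, then the conclusion of {\rm(i)} fails for some Griffiths positive metric on $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a quotient of $\pi^*E$ by a tautological subbundle.
By \cite[Theorem~2.1]{Fag22}, its curvature matrix at a point is a principal submatrix of the pull-back of $\Omega$, in a suitable unitary frame, plus a matrix with entries $\frac{i}{2\pi}\sum_\mu d\zeta_{\alpha\mu}\wedge d\bar\zeta_{\beta\mu}$, where the $\zeta_{\alpha\mu}$ are coordinates along the fiber.
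The second term is decomposable.
So the quotient is Griffiths semipositive, and it is decomposably semipositive if $E$ is.

In cases (i) and (ii), the form to be pushed forward is then weakly positive, by Theorem~\ref{thm:two} and Theorem~\ref{thm:dec} respectively. Integration along the fibers preserves this property.
For (iii), take $P=c_q^{r-q}c_6$ and combine~\eqref{eq:JLP} with Theorem~\ref{thm:six}.
\end{proof}

For $q\ge3$ and $\beta\ge3$, we do not know whether~\eqref{eq:fagioli} holds for all Griffiths semipositive bundles.

\subsection{Examples}
Let $(E,h)$ be Griffiths semipositive, and write $c_j$ for its Chern forms.
In any rank, Theorem~\ref{thm:two} gives the weak positivity of
\begin{align*}
S_{(2,1)}&=c_1c_2-c_3,\\
S_{(2,2)}&=c_2^2-c_1c_3,\\
S_{(2,2,2)}&=c_2^3-2c_1c_2c_3+c_3^2+c_1^2c_4-c_2c_4 .
\end{align*}
By~\eqref{eq:JLP}, in rank three the last two forms are the push-forwards of $c_2(Q,h_Q)^3$ and $c_2(Q,h_Q)^4$ from the bundle of lines in $E$. These are the first two exponents excluded in~\eqref{eq:fagioli}.

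In rank two, $c_1^2-c_2$ and $c_2$ are both Schur polynomials, and products of Schur polynomials are Schur positive.
So, for $k\le n$ and in the sense of weak positivity, we obtain the chain of pointwise inequalities
\[
c_1^{k}\ \ge\ c_1^{k-2}c_2\ \ge\ c_1^{k-4}c_2^2\ \ge\ \dots\ \ge\ c_1^{k-2\lfloor k/2\rfloor}c_2^{\lfloor k/2\rfloor}\ \ge\ 0 .
\]

\end{document}
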